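\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{exampl*}{Examples}
\newtheorem*{hist*}{History}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness of large radial solutions]{A short proof of the uniqueness of large radial solutions of an $n$-Laplace equation with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$ and let $f$ have critical or subcritical exponential growth. Adimurthi, Karthik and Giacomoni proved, under a condition on $\log f$, that for small $\lambda$ the Dirichlet problem for $-\Delta_n u=\lambda f(u)$ in the unit ball of $\R^n$ has exactly one large positive radial solution, and that this solution is nondegenerate. We give a short self-contained proof. The solution is first rescaled and only then differentiated with respect to its maximum. The resulting linear equation has zero initial data and a very small source, so one application of Gronwall's inequality suffices. The proof also works under weaker hypotheses.
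\end{abstract}
\maketitle

\section{Introduction}
Let $B$ be the unit ball of $\R^n$, $n\geq 2$, and let $\lambda>0$. We study bounded weak solutions $u\in W^{1,n}_0(B)$ of
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\dv(|\nabla u|^{n-2}\nabla u)=\lambda f(u)\quad\mbox{in }B,\\
u>0\mbox{ and radial in }B,\qquad u=0\mbox{ on }\partial B,
\end{array}\right.
\end{equation}
where $f$ grows like $e^{au^q}$ with $1<q\leq\frac{n}{n-1}$.

\begin{hist*}
{\sc Atkinson-Peletier} \cite{AtPe} studied the planar problem by shooting from a large value $u(0)$. {\sc Adimurthi} \cite{Ad} proved uniqueness for $f(u)=u^{n-1}e^u$. For general nonlinearities with $q>1$, {\sc Adimurthi-Karthik-Giacomoni} \cite[Theorem 1.1]{AKG} proved that large solutions are unique and nondegenerate. Their proof rests on eighteen lemmas. It expands the solution to second order, locates the first zero and the first turning point of the linearized solution, follows that solution through several further regions, and ends with a connectedness argument. We know of no other proof in this generality.

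More recent work concerns the particular function $f(u)=u^{1/(n-1)}e^{u^{n/(n-1)}}$, which is covered neither by \cite{AKG} nor by this paper. For $n=2$, {\sc Chen-Lu-Xue-Zhu} \cite{CLXZ} proved uniqueness for every $\lambda$. Uniqueness of the positive Trudinger-Moser extremal on a ball is the subject of the preprints of {\sc Li-Sun} \cite{LiSu} for $n=2$ and {\sc Guo} \cite{Gu} for $n\geq3$. For this $f$, Guo also controls derivatives with respect to a large value $u(0)$, by matching expansions near the centre and near the boundary.
\end{hist*}

Our purpose is to prove the theorem of \cite{AKG} without expanding the solution and without studying the zeros or turning points of its linearization.

\begin{hyp}\label{hyp}
The function $f\in C[0,\infty)\cap C^3(0,\infty)$ is positive on $(0,\infty)$, its derivative is integrable on $(0,1)$, and
\[
g(u):=\log f(u)=au^q+\rho(u),\qquad a>0,\quad 1<q\leq\frac{n}{n-1}.
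\]
We consider the following conditions as $\ga\to\infty$. The first two keep their labels from \cite{AKG}.
\begin{itemize}
\item[(H1)] $\rho^{(j)}(\ga)=o(\ga^{q-j})$ for $j=0,1,2,3$.
\item[(H3)] $\dfrac{g'(\ga)}{g''(\ga)[\log g'(\ga)]^4}\big(g'(\ga)-(n-1)\ga g''(\ga)\big)\to\infty$.
\item[(H3$'$)] $\ga\big(g'(\ga)-(n-1)\ga g''(\ga)\big)\to\infty$.
\end{itemize}
\end{hyp}

As in \cite{AKG}, a solution $u=u(r)$ is called \emph{nondegenerate} if the solution of
\begin{equation}\label{lin}
-(n-1)\big(r^{n-1}|u'|^{n-2}\varphi'\big)'=\lambda r^{n-1}f'(u)\varphi,\qquad \varphi(0)=1,\quad\varphi'(0)=0,
\end{equation}
satisfies $\varphi(1)\neq0$. The linearized Dirichlet problem then has no kernel at all, radial or not (Remark \ref{kernel}).

\begin{theo}\label{main}
Let $f$ be as in Hypothesis \ref{hyp} and satisfy {\rm(H1)} and either {\rm(H3)} or {\rm(H3$'$)}. There are $\lambda_0,\ga_0>0$ such that, for each $\lambda\in(0,\lambda_0)$, problem \eqref{P} has exactly one solution with $\|u\|_\infty>\ga_0$. This solution is nondegenerate.
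\end{theo}

\begin{rema}\label{compare}
Under (H1) we have $g'/g''=(1+o(1))\ga/(q-1)$ and $\log g'\to\infty$, so (H3) implies (H3$'$). In \cite{AKG} it is assumed that $f'(u)=\bo(u^{\alpha-1})$ at $0$ for some $\alpha>0$, which makes $f'$ integrable. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{AKG}. The other conditions imposed there at $0$, such as $f(u)/u^p\to C_p\neq0$, are not needed.
\end{rema}

\begin{exampl*}
If $q<\frac n{n-1}$, then (H1) implies (H3). The function $f(u)=\exp\big(u^{n/(n-1)}+\log^\sigma(e+u)\big)$ satisfies (H3$'$) for $\sigma>1$, but (H3) only for $\sigma>5$.
\end{exampl*}

As observed in \cite{AKG}, a change of variables gives the same result with a singular weight.

\begin{theo}\label{singular}
Let $\beta<n$. The existence and uniqueness assertion of Theorem \ref{main} remains true when $f(u)$ is replaced by $|x|^{-\beta}f(u)$ in \eqref{P}.
\end{theo}

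The paper is arranged as follows. In Section \ref{section2} we pass to a shooting problem and rescale it. We state two theorems, one on the rescaled solution and one on the derivative of the first zero, and deduce Theorems \ref{main} and \ref{singular}. The shooting problem is that of \cite{AtPe,AKG}, and the rescaling is the usual one of blow-up analysis (see \cite{AdSt,MaMa}).

In Section \ref{section3} we prove two one-sided bounds for the rescaled solution. They come from a variant of the energy argument of \cite{AtPe}, which is also used in \cite[Section 3]{AKG}.

In Section \ref{section4} we estimate the derivative of the first zero. Here we depart from \cite{AKG}: we differentiate the rescaled solution, and use the cancellation \eqref{cancel}. No result of the papers cited above is used in the proofs.

\section{Proof of Theorem \ref{main}.}\label{section2}
Write $m=n-1$. For a radial function, the equation in \eqref{P} reads
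\begin{equation}\label{radial}
-r^{m}|u'|^{m-1}u'=\lambda\int_0^r\xi^{m}f(u(\xi))\dd\xi .
\end{equation}
Thus $u$ decreases and $\|u\|_\infty=u(0)=:\ga$. The substitution $u(r)=y(t)$, $\lambda r^n=n^ne^{-t}$, turns \eqref{radial} into
\begin{equation}\label{ivp}
y'(t)=\Big(\int_t^\infty f(y(x))e^{-x}\dd x\Big)^{1/m},\qquad y(\infty)=\ga .
\end{equation}
The following facts are standard (compare \cite[Lemma 2.1]{AKG} and \cite[Section 3.1]{Gu}).

\begin{lemm}\label{shoot}
For each $\ga>0$, problem \eqref{ivp} has a unique positive solution $y(\cdot,\ga)$ on a maximal interval $(T(\ga),\infty)$. The function $T$ is finite and $C^1$, and $y(T)=0<y'(T)<\infty$. Both $y$ and $y'$ are $C^1$ in $(t,\ga)$ for $t>T(\ga)$. The derivative $V=\partial_\ga y$ tends to $1$ as $t\to\infty$, locally uniformly in $\ga$, and
\begin{equation}\label{VT}
V(T):=\lim_{t\downarrow T}V(t)=-y'(T)\,T'(\ga).
\end{equation}
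\end{lemm}

\begin{proof}
Let $\ga$ be close to a fixed $\ga_*>0$. Problem \eqref{ivp} is the fixed point equation
\[
y(t)=\ga-\int_t^\infty e^{-x/m}\Big(\int_0^\infty f(y(x+\xi))e^{-\xi}\dd\xi\Big)^{1/m}\dd x .
\]
For continuous $y:[t_1,\infty)\to[\ga_*/2,2\ga_*]$, the inner integral lies between two positive constants. So the last term is a $C^1$ function of $y$ in the supremum norm, and both it and its differential are $\bo(e^{-t/m})$. For large $t_1$, the contraction principle gives a unique solution on $[t_1,\infty)$. It is $C^1$ in $\ga$, and $V=1+\bo(e^{-t/m})$.

For $t<t_1$ we have $y'(t_1)^m\leq y'(t)^m\leq e^{-t}\max_{[0,\ga]}f$ as long as $y>0$. Hence the equation $-((y')^m)'=f(y)e^{-t}$ stays regular until $y$ reaches $0$, which happens at a finite $T$ and with finite positive slope. With $y$ as the independent variable, $t$ and $p=y'$ solve
\[
\frac{{\rm d}t}{{\rm d}y}=\frac1p,\qquad \frac{{\rm d}p}{{\rm d}y}=-\frac{f(y)e^{-t}}{mp^m}.
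\]
The right sides and their derivatives in $(t,p)$ are continuous up to $y=0$. Therefore $\partial_\ga t(y,\ga)$ exists and is continuous up to $y=0$. So $T(\ga)=t(0,\ga)$ is $C^1$, and \eqref{VT} follows from $V=-y'\,\partial_\ga t$.
\end{proof}

Consequently the solutions of \eqref{P} correspond one-to-one, through $\ga=\|u\|_\infty$, to the roots of
\begin{equation}\label{lambda}
\lambda=n^ne^{-T(\ga)} .
\end{equation}

\noindent{\it Rescaling}: For large $\ga$ define
\[
k=g'(\ga),\qquad L=k\ga,\qquad \tau=g(\ga)+m\log k,\qquad S=\tau-T(\ga),
\]
and, for $s\leq S$ and $0\leq v\leq L$,
\[
v(s,\ga)=L-k\,y(\tau-s,\ga),\qquad F(v,\ga)=\frac{f(\ga-v/k)}{f(\ga)} .
\]
A prime denotes the derivative in $s$ or $t$, except on functions of $\ga$ alone. The function $v$ is convex and increases from $v(-\infty)=0$ to $v(S)=L$, and \eqref{ivp} becomes
\begin{equation}\label{veq}
v'(s)^m=\int_{-\infty}^sF(v(x),\ga)\,e^{x}\dd x .
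\end{equation}
We need only the following information about $v$.

\begin{theo}\label{profile}
Assume {\rm(H1)}. For large $\ga$ and all $s\leq S$,
\begin{gather}
\frac1{v'}\leq\frac mn+\frac{2m}{v},\label{slope}\\
\frac{e^s}{(v')^m}\leq e^{2m}e^{mv/n}.\label{weight}
\end{gather}
\end{theo}

\noindent{\it Linearization}: For $s<S$ let
\[
Z(s)=\partial_\ga v(s,\ga)=L'-g''(\ga)\,y-k(V+\tau'y'),
\]
where $y$, $y'$ and $V$ are evaluated at $\tau-s$. Since $L'=k+\ga g''(\ga)$, Lemma \ref{shoot} shows that $Z\to0$ as $s\to-\infty$, locally uniformly in $\ga$. We may therefore differentiate \eqref{veq} under the integral sign:
\begin{equation}\label{Zeq}
m\,v'(s)^{m-1}Z'(s)=\int_{-\infty}^s(F_vZ+F_\ga)\,e^x\dd x,\qquad Z(-\infty)=0 .
\end{equation}
At the other end, \eqref{VT} and $v'=ky'$ give
\begin{equation}\label{ZS}
Z(S):=\lim_{s\uparrow S}Z(s)=L'-v'(S)\,S' .
\end{equation}
In Section \ref{section4} we show that $Z(S)=\bo(1/\ga)$, and deduce the next theorem.

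\begin{theo}\label{derivative}
Assume {\rm(H1)} and {\rm(H3$'$)}. There is a constant $C$ such that, for large $\ga$,
\[
T'(\ga)\geq\frac1n\big(g'(\ga)-(n-1)\ga g''(\ga)\big)-\frac C\ga .
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{compare}, (H3$'$) holds. By Theorem \ref{derivative} there is then $\ga_0>0$ such that $T'(\ga)\geq1/\ga$ for $\ga\geq\ga_0$. Hence $T$ increases strictly to $\infty$ on $[\ga_0,\infty)$. Put $\lambda_0=n^ne^{-T(\ga_0)}$. For each $\lambda\in(0,\lambda_0)$, equation \eqref{lambda} has exactly one root $\ga>\ga_0$.

Differentiating \eqref{ivp} in $\ga$ shows that $V'=\bo(e^{-t/m})$ and that $\varphi(r)=V(t)$ is the solution of \eqref{lin}. By \eqref{VT}, $\varphi(1)=-y'(T)T'(\ga)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
The factor $\xi^m$ in \eqref{radial} becomes $\xi^{m-\beta}$. The substitution $\lambda r^{n-\beta}=(n-\beta)^ne^{-t}$ leads again to \eqref{ivp}, and \eqref{lambda} becomes $\lambda=(n-\beta)^ne^{-T(\ga)}$. We conclude as above.
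\end{proof}

\section{Proof of Theorem \ref{profile}.}\label{section3}
By (H1) we can fix $u_0>0$ such that $g'>0$ and $g''>0$ on $[u_0,\infty)$. With $u=\ga-v/k$ we have $F_v=-Fg'(u)/k$, and so
\begin{equation}\label{Fv}
|F_v|\leq F\qquad\mbox{when } u_0\leq u\leq\ga .
\end{equation}

\begin{proof}[Proof of Theorem \ref{profile}]
Let $\ga\geq2u_0$ and define $s_1$ by $v(s_1)=L/2$, so that \eqref{Fv} applies for $s\leq s_1$. Since $m(v')^{m-1}v''=Fe^s$, we have
\begin{equation}\label{energy}
\Big(Fe^s-(v')^m+\frac mn(v')^n\Big)'=(F+F_v)\,e^sv' .
\end{equation}
The bracket on the left vanishes at $-\infty$, so it is nonnegative for $s\leq s_1$. Dividing it by $(v')^{m-1}$ gives
\begin{equation}\label{logistic}
v'\leq mv''+\frac mn(v')^2\qquad\mbox{for }s\leq s_1 .
\end{equation}
We integrate from $-\infty$ and use that $v'$ increases. This yields $v\leq mv'+\frac mn vv'$, that is, $1/v'\leq\frac mn+\frac mv$ for $s\leq s_1$. For $s\geq s_1$ it follows that
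\begin{equation}\label{kappa}
\frac1{v'(s)}\leq\frac1{v'(s_1)}\leq\kappa:=\frac mn+\frac{2m}L .
\end{equation}
As $v\leq L$, this proves \eqref{slope}.

Next, $1\leq mv''/v'+\kappa v'$ for all $s\leq S$, by \eqref{logistic} if $s\leq s_1$ and by \eqref{kappa} if $s\geq s_1$. Thus $s-m\log v'-\kappa v$ is nonincreasing. It tends to $0$ at $-\infty$, by \eqref{veq} and $F(0,\ga)=1$. Hence $e^s\leq(v')^me^{\kappa v}$, which gives \eqref{weight}.
\end{proof}

\section{Proof of Theorem \ref{derivative}.}\label{section4}
\noindent{\bf Notation:} We assume (H1) and (H3$'$), and $\ga$ is large. The constants $C$, and those implied by $\bo$, do not depend on $\ga$, $s$ or $v$. Put
\[
\ep=\frac{g''(\ga)}{k^2},\qquad G=g(\ga)-\frac mnL,\qquad\mbox{so that}\qquad G'=\frac1n\big(g'(\ga)-m\ga g''(\ga)\big).
\]
By (H1), $L=(aq+o(1))\ga^q$ and $0<\ga g''(\ga)\leq Ck$. In particular $0<\ep\leq C/L$. Condition (H3$'$) says that $\ga G'\to\infty$. Hence $G/\log\ga\to\infty$, and
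\begin{equation}\label{G}
L^3e^{-G}\to0\qquad\mbox{as }\ga\to\infty .
\end{equation}

\noindent\underline{\it Idea of the proof:} If $g$ were affine, then $F$ would equal $e^{-v}$ and $Z$ would vanish. In general, the terms of order zero and one in $v$ cancel in the source $F_\ga$ of \eqref{Zeq}, and what remains has size $1/(\ga L)$. Solutions of \eqref{Zeq} grow at most linearly in $v$, and $v\leq L$. So $Z$ has size at most $1/\ga$.

The first lemma concerns only $f$. Its convexity step is borrowed from \cite[Section 3]{AKG}, which follows \cite{AtPe}.

\begin{lemm}\label{calculus}
For $0<v<L$ let
\[
b(v)=(1+v)\,e^{mv/n}\Big(|F_v|+\frac{\ga L}{v}|F_\ga|\Big).
\]
Then $\int_0^Lb(v)\dd v\leq C$.
\end{lemm}

\begin{proof}
Let $u=\ga-v/k$. At fixed $v$ we have $\partial_\ga u=1+\ep v$, so
\begin{equation}\label{Fgamma}
F_\ga=F\,\big[(1+\ep v)g'(u)-k\big]=-k\big[(1+\ep v)F_v+F\big].
\end{equation}
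Put $\psi(v)=\log F+\frac mnv$, and fix $\theta\in(0,1)$ with $\theta^{q-1}>1-\frac1{2n}$.

\smallskip
\noindent\emph{Case i: $\theta\ga\leq u\leq\ga$.} On this interval (H1) gives $g'\geq(1-\frac1{2n})k$ and $|g'''|\leq Ck/\ga^2$. The first bound shows that $\psi(v)\leq-\frac v{2n}$. The second, with Taylor's formula, shows that $g'(u)=k\big(1-\ep v+\bo(v^2/L^2)\big)$. Therefore
\begin{equation}\label{cancel}
F_\ga=kF\Big[(1+\ep v)(1-\ep v)-1+\bo\Big(\frac{v^2}{L^2}\Big)\Big]=\bo\Big(\frac{v^2F}{\ga L}\Big).
\end{equation}
With \eqref{Fv} we obtain $b(v)\leq C(1+v)^2e^{-v/(2n)}$, which is integrable on $(0,\infty)$.

\smallskip
\noindent\emph{Case ii: $0<u\leq\theta\ga$.} Here $(1-\theta)L\leq v<L$, so \eqref{Fgamma} gives
\[
b(v)\leq CL^2e^{mv/n}(F+|F_v|).
\]
Note that $e^{mv/n}/f(\ga)\leq e^{-G}$. Hence the range $u\leq u_0$ contributes to the integral at most
\[
CL^2e^{-G}\int_0^{u_0}\big(kf(u)+|f'(u)|\big)\dd u\leq CL^3e^{-G}.
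\]
On the range $u_0\leq u\leq\theta\ga$ we have $b\leq CL^2e^{\psi}$ by \eqref{Fv}. There $\psi$ is convex, so it is largest at an endpoint. This range therefore contributes at most
\[
CL^3\max\big\{f(u_0)e^{-G},\,e^{-(1-\theta)L/(2n)}\big\}.
\]
By \eqref{G}, both contributions tend to $0$.
\end{proof}

\begin{lemm}\label{gronwall}
For all $s<S$ we have $|Z(s)|\leq Cv(s)/(\ga L)$. In particular $|Z(S)|\leq C/\ga$.
\end{lemm}

\begin{proof}
By \eqref{Zeq},
\begin{equation}\label{ratio}
\frac{|Z'(s)|}{v'(s)}\leq\int_{-\infty}^s|F_vZ+F_\ga|\,\frac{e^x}{v'(s)^m}\dd x .
\end{equation}
For fixed $\ga$ and $s<S$, the function $F_vZ+F_\ga$ is bounded on $(-\infty,s]$. So \eqref{ratio} and \eqref{weight} show that
\[
M(s):=\frac1{\ga L}+\sup_{x\leq s}\frac{|Z'(x)|}{v'(x)}
\]
is finite. Since $Z$ and $v$ vanish at $-\infty$, we have $|Z|\leq vM$. Also $\ga LM\geq1$, and thus
\[
|F_vZ+F_\ga|\leq vM\Big(|F_v|+\frac{\ga L}v|F_\ga|\Big).
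\]
By \eqref{slope}, $v\leq2m(1+v)v'$. By \eqref{weight} and the monotonicity of $v'$, we have $e^x/v'(s)^m\leq Ce^{mv(x)/n}$ for $x\leq s$. Inserting these three bounds in \eqref{ratio} gives
\[
M(s)\leq\frac1{\ga L}+C\int_{-\infty}^sM(x)\,b(v(x))\,v'(x)\dd x .
\]
By Gronwall's inequality and Lemma \ref{calculus},
\[
M(s)\leq\frac1{\ga L}\exp\Big(C\int_0^Lb(v)\dd v\Big)\leq\frac C{\ga L}.
\]
The lemma follows from $|Z|\leq vM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derivative}]
We have $0<L'=k+\ga g''(\ga)\leq CL/\ga$. By \eqref{ZS}, Lemma \ref{gronwall} and \eqref{slope} at $s=S$,
\[
S'=\frac{L'-Z(S)}{v'(S)}\leq\Big(L'+\frac C\ga\Big)\Big(\frac mn+\frac{2m}L\Big)\leq\frac mnL'+\frac C\ga .
\]
Since $\tau'=k+mg''(\ga)/k\geq k$, we conclude that
\[
T'=\tau'-S'\geq k-\frac mnL'-\frac C\ga=G'-\frac C\ga .\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete. It does not use the two remarks below.

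\begin{rema}
The reverse inequality in Theorem \ref{derivative} also holds. By \eqref{Fgamma}, $F+F_v=-F_\ga/k-\ep vF_v$, so $e^{mv/n}|F+F_v|\leq Cb/L$. Integrate \eqref{energy} up to $S$, divide by $v'(S)^m$, and use \eqref{weight} and Lemma \ref{calculus}. This gives $\frac mnv'(S)-1\leq C/L$. With \eqref{slope} we get $1/v'(S)=\frac mn+\bo(1/L)$, and hence
\[
T'(\ga)=\frac1n\big(g'(\ga)-(n-1)\ga g''(\ga)\big)+\bo\Big(\frac1\ga\Big).
\]
This is the formula of \cite[Theorem 2.3]{AKG}, without the factor $(\log g')^4$ in the error term.
\end{rema}

\begin{rema}\label{kernel}
We recall the standard argument by which $V(T)\neq0$ excludes any kernel. Fix $\ga$. Let $\varphi$, not necessarily radial, solve the linearized Dirichlet problem, with $\int_B|\nabla u|^{n-2}|\nabla\varphi|^2<\infty$. Put $P=(y')^{m-1}$, which is comparable to $e^{-(1-1/m)t}$. Each spherical harmonic coefficient $\phi(t)$ of $\varphi$ satisfies
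\[
(mP\phi')'+f'(y)e^{-t}\phi=\frac\mu{n^2}P\phi,\qquad\phi(T)=0,\qquad\int_T^\infty P\big((\phi')^2+\mu\phi^2\big)\dd t<\infty,
\]
where $\mu=0$ or $\mu\geq m$. It is $C^1$ up to $T$, because $f'(y)$ is integrable near $T$.

If $\mu=0$, then $P(\phi'V-\phi V')$ is a constant $c$. As $t\to\infty$ we have $V\to1$ and $V'=\bo(e^{-t/m})$, so $\phi=\bo(t/P)$ and $P\phi'\to c$. Finite energy forces $c=0$, and $\phi$ is a multiple of $V$.

If $\mu\geq m$, we use $\zeta=e^{t/n}y'>0$. It solves the differential equation with $\mu=m$, and $\zeta'/\zeta$ is bounded. The function $Q=mP(\phi\phi'-\phi^2\zeta'/\zeta)$ is integrable on $(T,\infty)$, vanishes at $T$, and satisfies Picone's identity
\[
Q'=mP\Big(\phi'-\frac{\zeta'}\zeta\phi\Big)^2+\frac{\mu-m}{n^2}P\phi^2\geq0 .
\]
So $Q\equiv0$, and $\phi$ is a multiple of $\zeta$. In both cases $\phi(T)=0$ gives $\phi\equiv0$.
\end{rema}

\begin{thebibliography}{9}

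\bibitem{Ad} Adimurthi, \emph{Uniqueness of positive solutions of a quasilinear Dirichlet problem with exponential nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 895--906.

\bibitem{AKG} Adimurthi, A. Karthik and J. Giacomoni, \emph{Uniqueness of positive solutions of a $n$-Laplace equation in a ball in $\R^n$ with exponential nonlinearity}, J. Differential Equations \textbf{260} (2016), 7739--7799. Numbering as in arXiv:1509.07595.

\bibitem{AdSt} Adimurthi and M. Struwe, \emph{Global compactness properties of semilinear elliptic equations with critical exponential growth}, J. Funct. Anal. \textbf{175} (2000), 125--167.

\bibitem{AtPe} F. V. Atkinson and L. A. Peletier, \emph{Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$}, Arch. Rational Mech. Anal. \textbf{96} (1986), 147--165.

\bibitem{CLXZ} L. Chen, G. Lu, Y. Xue and M. Zhu, \emph{Uniqueness of positive solutions to elliptic equations with critical exponential growth on the unit disc and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{27} (2026), 745--775.

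\bibitem{Gu} K. Guo, \emph{Uniqueness and stability of Trudinger--Moser extremals on higher-dimensional balls}, preprint (2026), arXiv:2612.20020.

\bibitem{LiSu} J. Li and W. Sun, \emph{A dual variational principle for the Moser--Trudinger inequality: existence, uniqueness and stability of extremals}, preprint (2026), arXiv:2610.25375.

\bibitem{MaMa} A. Malchiodi and L. Martinazzi, \emph{Critical points of the Moser--Trudinger functional on a disk}, J. Eur. Math. Soc. \textbf{16} (2014), 893--908.

\end{thebibliography}

\end{document}
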